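# Exact Constraints on Pion-Pion Threshold Parameters from Positive Low Energy Sum Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two sum rules for pion-pion threshold parameters in which every partial wave has a non-negative weight at every energy. Unitarity turns them into two explicit inequalities among the scattering lengths and effective ranges of the S-, P- and D-waves. No wave is neglected, and no parametrization or high energy model is used. At the physical values of the other parameters, the inequalities fix $2a_0^0-5a_0^2$ to within 3%. They also exclude part of the range allowed by a standard dispersive analysis of the data.

## 1 Introduction

Few processes are as tightly restricted by general principles as pion-pion scattering. Analyticity and crossing symmetry express the low energy amplitudes through two scattering lengths and the absorptive parts [1,2], and unitarity ties the absorptive parts back to the amplitudes. One therefore expects relations among the threshold parameters, independently of chiral symmetry.

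Ananthanarayan, Toublan and Wanders [3] obtained such relations from three rapidly convergent sum rules, and found that they leave only a thin slice of the experimentally allowed domain. They pointed out that two of their approximations were not under quantitative control: the waves with $l\ge2$ were dropped, and the S- and P-waves were replaced by a parametrization. Later dispersive analyses are far more precise [4–8], but they need measured phase shifts and a model of the high energy region.

The results that need no such input are of another kind. Positivity restricts the D-wave scattering lengths and the chiral couplings [9,10]. With unitarity one obtains bounds on the size of the amplitude and on S-wave scattering lengths [11–13], and the space of amplitudes has been explored numerically [14]. Wigner's bound [15] does limit an effective range, but it presupposes a force of finite range. We know of no bound on the pion-pion S-wave effective ranges in terms of threshold parameters alone.

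In this paper we remove both approximations of Ref. [3]. The higher waves are kept exactly, in sum rules arranged so that they have a definite sign. The parametrization is replaced by a lower bound on the S-wave integrals that follows from unitarity. Our main result is the pair of inequalities (3.12) and (3.13). They involve ten threshold parameters and nothing else, and they confine $2a_0^0-5a_0^2$ from both sides.

Two ideas are borrowed. Crossing identities are added to a sum rule to adjust the signs of its weights, as in Refs. [16,17]. Unitarity is linearized by means of a trial function, as in the dual method of Refs. [12,13].

The sum rules are constructed in Section 2 and converted into inequalities in Section 3. Section 4 compares these with Ref. [3] and with current determinations.

## 2 Sum rules with positive weights

We set $m_\pi=1$, $s=4+4\nu$, $t=-4\tau$, and write $T=(T^0,T^1,T^2)$ for the isospin amplitudes, with
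$$
T^I=\sum_l(2l+1)f^I_l\,P_l(1-2\tau/\nu),\qquad {\rm Re}\,f_l^I=\nu^l(a_l^I+b_l^I\nu+\dots).
$$
The crossing matrices are
$$
C_{st}=\begin{pmatrix}1/3&1&5/3\\1/3&1/2&-5/6\\1/3&-1/2&1/6\end{pmatrix},\qquad C_{su}^{IJ}=(-1)^{I+J}C_{st}^{IJ}.
$$
Our assumptions are the customary ones.

1. Isospin and crossing symmetry hold, and there are no bound states. Twice subtracted fixed-$t$ dispersion relations hold for $-4\le t<4$, where the partial wave series of the absorptive parts $A^I(s',t)$ converge [1].
2. Unitarity holds: ${\rm Im}f_l^I\ge\sqrt{\nu/(1+\nu)}\,|f_l^I|^2$, with equality near threshold.
3. The threshold behaviour is normal. That is, the S-waves are analytic in $\sqrt\nu$ at $\nu=0$, and for the other waves the threshold limit may be taken under the sum over $l$ and the dispersion integral. The standard sum rules [18,19] use the same property.

For the integration variable $s'=4+4\nu'$ we define
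$$
\xi=\frac1{\nu'},\qquad x=\frac4{s'}=\frac{\xi}{1+\xi},\qquad
d\alpha^I_l=\frac2\pi(2l+1)\,{\rm Im}f^I_l(\nu')\frac{d\nu'}{(1+\nu')^3}\ \ge0 .
$$
We abbreviate $\sum_{I,l}\int K^I d\alpha_l^I$ by $\int[K^0,K^1,K^2]$. The S-wave integrals with a weight $\xi^2$ behave as $\int d\nu'\,\nu'^{-3/2}$ at threshold. They are understood as Hadamard finite parts (FP).

The dependence on $l$ is carried by
$$
p(\xi)=P_l(1+2\xi)=\hat p(\xi)+\xi(1+\xi)\,q(\xi),\qquad q(\xi)=\sum_kq_k\xi^k, \tag{2.1}
$$
where $\hat p=1$ for even $l$ and $\hat p=1+2\xi$ for odd $l$. Thus $q=0$ for the S- and P-waves, and
$$
q|_l-q|_{l-2}=\frac{4(2l-1)}{l(l-1)}\,P'_{l-1}(1+2\xi).
$$
It follows that all $q_k\ge0$, and that $|q|\le q_0$ and $|q'|\le q_1$ on $[-1,0]$.

We start from the crossing symmetric amplitude of Ref. [20]. Ref. [3] builds it from the S- and P-waves, whereas we insert the complete forward absorptive parts:
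$$
T_*=\frac{s+tC_{st}+uC_{su}}4\begin{pmatrix}a_0^0\\0\\a_0^2\end{pmatrix}
+\frac1\pi\int_4^\infty ds'\,\frac{\Gamma(s,t,u)+C_{st}\Gamma(t,s,u)+C_{su}\Gamma(u,t,s)}{s'(s'-4)}, \tag{2.2}
$$
$$
\Gamma(s,t,u)=\frac s{s'-s}\Big((s-4)A^0(s',0),\ (t-u)A^1(s',0),\ (s-4)A^2(s',0)\Big).
$$
Both $T$ and $T_*$ obey Roy's representation [2,4]. In it, $A(s',t)$ appears with the kernel
$$
\frac{su}{\pi s'(4-s'-t)}\Big[\frac1{s'-s}+\frac{C_{su}}{s'-u}\Big].
$$
All other terms are fixed by $a_0^0$, $a_0^2$ and $A(s',0)$, so they cancel in the difference. With (2.1) we get the exact formula
$$
T-T_*=-\frac{(1+\nu)\tau(\nu-\tau)}2\sum_l\int\xi(1+\xi)^2q(-\tau\xi)
\Big[\frac1{1-\nu\xi}+\frac{C_{su}}{1+(1+\nu-\tau)\xi}\Big]d\alpha_l . \tag{2.3}
$$

This difference is $O(\nu^2)$, and at that order it is even in $\cos\theta$. The S- and P-wave parameters are therefore those of $T_*$. Put $Z=2a_0^0-5a_0^2$. Expanding (2.2) at threshold gives the sum rules of Wanders [18,3]:
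$$
\begin{aligned}
b_0^0-\tfrac13Z&=\int(1+\xi)\big[\tfrac23+\tfrac12\xi,\ -\tfrac12,\ \tfrac56\big],\\
b_0^2+\tfrac16Z&=\int(1+\xi)\big[\tfrac16,\ \tfrac14,\ \tfrac7{12}+\tfrac12\xi\big],\\
Z-18a_1^1&=\int(1+\xi)\big[1,\ -\tfrac92-3\xi,\ -\tfrac52\big],\\
18b_1^1&=\int\big[-1,\ \tfrac32+3(1+\xi)^3,\ \tfrac52\big].
\end{aligned} \tag{2.4}
$$
For the D-waves we use the Froissart–Gribov formulae [19], in the combinations
$$
\begin{aligned}
M_0&\equiv30(a_2^0+2a_2^2)=\int p\,[1,0,2],& N_0&\equiv30(b_2^0+2b_2^2)=\int(\xi p'-\tfrac32xp)[1,0,2],\\
M_+&\equiv20(a_2^0-a_2^2)=\int p\,[0,1,1],& N_+&\equiv20(b_2^0-b_2^2)=\int(\xi p'-\tfrac32xp)[0,1,1].
\end{aligned} \tag{2.5}
$$
It is convenient to introduce
$$
d=\xi(1+\xi)q_0,\quad e=\xi(1+\xi)(q-q_0),\quad E=\xi^2\big[(1+\xi)q'-\tfrac12q\big],\quad G=E-e+\tfrac12\xi d .
$$
Then $p=\hat p+d+e$. The weight $\xi p'-\frac32xp$ equals $d+e+E$ plus $-\frac32x$ for even $l$, and $d+e+E$ plus $\frac32x-\xi$ for odd $l$.

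At threshold, (2.3) provides a second expression for the D-wave scattering lengths. Since $\tau(\nu-\tau)=\nu^2(1-P_2)/6$, it contributes
$$
\tfrac12\sum_l\int d\,(1+\xi+C_{su})\,d\alpha_l
$$
to $30a_2^I$. For $I=0,2$ this must agree with the terms $d+e$ in (2.5). For $I=1$ it must vanish, because $T^1$ and $T^1_*$ are odd in $\cos\theta$. These three conditions say that $\int n_0=\int n_+=\int n_1=0$, where
$$
\begin{aligned}
n_0&=(\tfrac12\xi d-e)\,[1,0,2],\\
n_+&=\xi d\,[\tfrac13,1,-\tfrac13]-e\,[0,1,1],\\
n_1&=d\,[1,-\tfrac92-3\xi,-\tfrac52].
\end{aligned} \tag{2.6}
$$

We now form the combinations
$$
\begin{aligned}
S_0&=b_0^0+18a_1^1-\tfrac43Z+\tfrac13M_0-4M_++\tfrac19N_0+2N_+,\\
S_2&=b_0^2-3a_1^1+b_1^1+\tfrac13Z-\tfrac5{18}M_0+\tfrac14M_++\tfrac29N_0 .
\end{aligned} \tag{2.7}
$$
Insert (2.4) and (2.5). Add $\frac59n_0-\frac23n_+-\frac49n_1$ to the weight of $S_0$, and $\frac5{36}n_0+\frac14n_++\frac1{18}n_1$ to that of $S_2$. Using $\xi-x=\xi x$, one obtains
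$$
S_0=\int\Big[\tfrac12\xi^2+\tfrac16\xi x+\tfrac19G,\quad 3\xi^2x+\tfrac43G+\tfrac23E,\quad \tfrac{10}3\xi x+\tfrac{14}9G+\tfrac23E\Big], \tag{2.8}
$$
$$
\begin{aligned}
S_2=\int\Big[&\tfrac13\xi x+\tfrac7{36}G+\tfrac1{36}E+\tfrac1{18}\xi d,\quad \tfrac16\xi^3+\tfrac1{12}\xi d,\\
&\tfrac12\xi^2+\tfrac23\xi x+\tfrac7{18}G+\tfrac1{18}E-\tfrac5{36}\xi d\Big].
\end{aligned} \tag{2.9}
$$

All these weights are non-negative. For $l\le1$ this is evident, since $d=E=G=0$.

For $l=2$ we have $q=6$, $E=-3\xi^2$ and $G=3\xi^3$. The $I=0$ weights are then positive. The $I=2$ weights of $S_0$ and $S_2$ are
$$
\xi^2\Big(\frac{10}{3(1+\xi)}+\frac{14}3\xi-2\Big)>0,\qquad \xi^2\,\frac{2\xi^2-\xi+1}{6(1+\xi)}>0 .
$$

For $l=3$ we have $q=10+20\xi$, $E=15\xi^2+10\xi^3$ and $G=-5\xi^3$. Hence $\frac43G+\frac23E=10\xi^2$.

For $l\ge4$ it suffices to show that $G\ge0$ and $E\ge\frac52\xi d$. The Taylor coefficients of $p$ satisfy
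$$
\frac{p_2}{p_1}=\frac{(l-1)(l+2)}4\ge\frac92,\qquad \frac{p_3}{p_2}=\frac{(l-2)(l+3)}9>\frac32 .
$$
Since $q_0\le p_1$, $q_1=p_2-q_0$ and $q_2=p_3-q_1$, we get $q_1\ge3q_0$ and $2q_2\ge q_1-q_0$. Every coefficient in the expansions
$$
\begin{aligned}
G&=(q_2-\tfrac12q_1+\tfrac12q_0)\xi^3+\sum_{k\ge3}\big[(k-1)q_k+(k-\tfrac52)q_{k-1}\big]\xi^{k+1},\\
E-\tfrac52\xi d&=(q_1-3q_0)\xi^2+(2q_2+\tfrac12q_1-\tfrac52q_0)\xi^3+\sum_{k\ge2}\big[(k+1)q_{k+1}+(k-\tfrac12)q_k\big]\xi^{k+2}
\end{aligned}
$$
is therefore non-negative.

At fixed $l$ the weights in (2.8) and (2.9) are $O(\xi^2)$ at high energy, while those of the three sum rules of Ref. [3] are $O(\xi)$. More important, dropping the higher waves or cutting off the integrals at any energy is no longer an approximation. It produces an exact lower bound.

## 3 Converting the sum rules into inequalities for threshold parameters

The S-wave integrals are finite parts, so positivity does not determine their sign. We bound them by unitarity. This requires some control of the real parts, which we establish first.

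Let $I=0$ or $2$ and $0\le\nu\le2$. The S-wave is the average of $T^I$ over $0\le\tau\le\nu/2$. Projecting (2.2) and (2.3), we can write
$$
f_0^I(\nu)=a_0^I+\beta_I\nu+\frac{\nu(1+\nu)}\pi\int_0^\infty\frac{{\rm Im}f_0^I(\nu')\,d\nu'}{\nu'(1+\nu')(\nu'-\nu-i0)}+r^I(\nu). \tag{3.1}
$$
The real constant $\beta_I$ collects the terms linear in $\nu$. The remainder $r^I$ is real, is $O(\nu^2)$, and has three parts. We put $\kappa=1+\nu\le3$.

*Crossed terms of $T_*$.* With their linear terms removed, these contribute
$$
\sum_l\int\Big\{\overline{\frac{\tau^2}{1+\tau x}}\,\big(C_{st}^{I0}d\alpha_l^0+C_{st}^{I2}d\alpha_l^2\big)
-(1+\xi)\,\overline{\frac{\tau(2\nu-\tau-\tau x)}{1+\tau x}}\;C_{st}^{I1}d\alpha_l^1\Big\},
$$
where the bar is the average over $0\le\tau\le\nu$. The first average lies in $[0,\nu^2/3]$ and the second in $[0,2\nu^2/3]$.

*Crossed term of (2.3).* Here $\tau\le1$, so $|q(-\tau\xi)|\le q(\xi)$. The average of $\tau(\nu-\tau)$ is $\nu^2/6$. The weight of $d\alpha_l^J$ is therefore at most $\frac1{12}\nu^2\kappa\,|C_{st}^{IJ}|(p-\hat p)$ in modulus.

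*Direct terms with $l\ge2$.* Define
$$
\Theta(z)=2\int_0^{1/2}\theta(1-\theta)\,q(-\theta z)\,d\theta .
$$
The direct terms of (2.2) and (2.3) add up to the weight
$$
\tfrac12\nu\kappa(1+\xi)^2\,\frac{1-\nu\xi\,\Theta(\nu\xi)}{1-\nu\xi}.
$$
For even $l\ge2$ we have $\int_0^1P_l=0$, so $\Theta(1)=1$ and the pole cancels. Removing the linear term leaves
$$
\tfrac12\nu^2(1+\xi)^2+\tfrac12\nu^2\kappa\,\xi(1+\xi)^2\Delta,\qquad \Delta=\frac{\Theta(1)-\Theta(\nu\xi)}{1-\nu\xi}. \tag{3.2}
$$
The first term lies between $0$ and $\frac12\nu^2p$. For the second we show that $(1+\xi)|\Delta|\le\frac38q(\xi)$, using
$$
\Theta(z)=\sum_kq_k\mu_k(-z)^k,\qquad \mu_k=\frac{2^{-k-2}(k+4)}{(k+2)(k+3)} .
$$

- If $\xi\ge\frac12$, both arguments in $\Delta$ lie in $[0,2\xi]$. Since $k\mu_k2^{k-1}\le\frac18$, we have $|\Theta'|\le q(\xi)/(8\xi)$ on that interval. The claim follows from $1+\xi\le3\xi$.
- If $\xi<\frac12$, both arguments lie in $[0,1]$. There $0\le\Theta\le q_0/6$, because $P_l\le1$, and $|\Theta'|\le\frac5{96}q_1$. Hence $(1-2\xi)|\Delta|\le q_0/6$ and $3\xi|\Delta|\le\frac5{32}\xi q_1$. The sum of these bounds is at most $q(\xi)/6$.

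The second term of (3.2) is thus at most $\frac3{16}\nu^2\kappa p$ in modulus.

Collecting the three parts, we find
$$
\begin{aligned}
-r^0/\nu^2&\le\int\big[\tfrac{31}{144}\kappa p,\ \ \tfrac23(1+\xi)+\tfrac\kappa{12}(p-\hat p),\ \ \tfrac5{36}\kappa p\big],\\
r^2/\nu^2&\le\int\big[\tfrac19+\tfrac\kappa{36}(p-1),\ \ \tfrac13(1+\xi)+\tfrac\kappa{24}(p-\hat p),\ \ (\tfrac59+\tfrac{29}{144}\kappa)p\big].
\end{aligned}
$$
Both triples are bounded by $p\,[\frac29\kappa,\frac23,\frac23+\frac49\kappa]$. By (2.5), the $I=0$ and $I=2$ remainders therefore obey
$$
-r^0(\nu),\ r^2(\nu)\ \le\ \nu^2\big[\tfrac23M_++\tfrac29(1+\nu)M_0\big]. \tag{3.3}
$$

We can now use unitarity. Put $y=\nu/(1+\nu)$ and $g=(1-y)f_0^I$, write $a=a_0^I$ and $b=b_0^I$, and define
$$
\langle P\rangle_I=\frac2\pi\,{\rm FP}\!\int_0^1P(y)\,{\rm Im}\,g\,\frac{dy}{y^2}.
$$
A weight $K$ in Section 2 corresponds to $P=y^2K$. Keeping only S-waves in (2.8) and (2.9) gives
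$$
S_0\ge\tfrac12\langle V\rangle_0,\qquad S_2\ge\tfrac13\langle U\rangle_0+\tfrac12\langle W\rangle_2, \tag{3.4}
$$
$$
U=y(1-y)^2,\qquad V=(1-y)^2(1+\tfrac13y),\qquad W=(1-y)^2(1+\tfrac43y).
$$

According to (3.1), the function $\tilde g=g-a-(1-y)r^I$ has the form
$$
\tilde g=(\beta_I-a)y+\frac y\pi\int_0^1\frac{{\rm Im}\,g(y')\,dy'}{y'(y'-y)} .
$$
It is analytic off $[0,1]$. Near the origin it equals $-a^2\sqrt{-y}+(b-a)y+O(y^{3/2})$.

Let $y_1=0.64$, which corresponds to $\nu=16/9<2$, and let $\chi=\sqrt{1-y/y_1}$. Take a trial function $w$ that is $\chi$ times a polynomial on $[0,y_1]$ and vanishes beyond. Define
$$
\Omega(y)=\frac1\pi\int_0^{y_1}\frac{w(y')\sqrt{y'}}{y-y'}\,dy',\qquad \Omega(y+i0)=h(y)-iw(y)\sqrt y .
$$
Near the origin, $\Omega=h(0)+w(0)\sqrt{-y}+O(y)$.

The product $\Omega\tilde g/y^2$ is $O(y^{-2})$ at infinity, so its integral around the cut vanishes. On a small circle at the origin, the $y^{-3/2}$ term supplies the counterterm of the finite part and the $1/y$ term supplies a residue. Therefore
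$$
\frac1\pi\,{\rm FP}\!\int_0^1\big(h\,{\rm Im}\,g-w\sqrt y\,{\rm Re}\,\tilde g\big)\frac{dy}{y^2}=(b-a)h(0)+a^2w(0). \tag{3.5}
$$

Next, let $\phi$ be smooth on $[0,y_1]$, positive except possibly at $0$, and zero beyond $y_1$. Suppose that
$$
P+2h\ge(1-y)\phi\ \text{ on }[0,1],\qquad P(0)+2h(0)=\phi(0),\qquad w(0)=a\phi(0). \tag{3.6}
$$
Unitarity reads $(1-y)\,{\rm Im}\,g\ge\sqrt y\,|g|^2$, and $\phi|g|^2\ge2w\,{\rm Re}\,g-w^2/\phi$. Hence
$$
(P+2h)\,{\rm Im}\,g-\sqrt y\,\big(2w\,{\rm Re}\,g-w^2/\phi\big)\ge0, \tag{3.7}
$$
where the second term is absent for $y>y_1$. The two equalities in (3.6) make the left side $O(y^{3/2})$. Its integral with $dy/y^2$ is thus an ordinary integral, and is non-negative.

We eliminate ${\rm Re}\,g$ from that integral by (3.5), and we bound the term containing $r^I$ by (3.3). If $w\ge0$ for $I=0$, or $w\le0$ for $I=2$, the result is
$$
\begin{aligned}
\langle P\rangle_I\ge{}&\frac2\pi\,{\rm FP}\!\int_0^{y_1}\Big(2aw-\frac{w^2}\phi\Big)\frac{dy}{y^{3/2}}-4(b-a)h(0)-4a^2w(0)\\
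&-\tfrac83|h(1)|M_+-\tfrac89|h'(1)|M_0 .
\end{aligned} \tag{3.8}
$$
Only threshold parameters appear on the right.

We apply (3.8) three times. For $w=\chi$, the function $h$ is
$$
h_0=1.25y-0.4\quad(y\le y_1),\qquad h_0=1.25y-0.4-1.25\sqrt{y(y-y_1)}\quad(y\ge y_1).
$$
On $[y_1,1]$ it is positive and convex, with $h_0(y_1)=0.4$, $h_0(1)=0.1$ and $h_0'(1)=-\frac16$. For $w=y\chi$ one has $h=yh_0-0.064$. The integrals needed, all over $[0,y_1]$, are
$$
{\rm FP}\!\int\frac{\chi\,dy}{y^{3/2}}=-1.25\pi,\qquad \int\frac{\chi\,dy}{y^{1/2}}=0.4\pi,\qquad {\rm FP}\!\int\chi^2y^{k-3/2}dy=\frac{4y_1^{k-1/2}}{4k^2-1}.
$$
Decimal coefficients in the final bounds are rounded in the direction that weakens them.

**(a)** Let $I=0$ and $a\ge0.2$. Take
$$
w=a\chi,\qquad P=(1+0.8a)V,\qquad \phi=1/(1+\tfrac12y).
$$
For $y>y_1$, (3.6) holds because $P$ and $h$ are non-negative. For $y\le y_1$,
$$
P+2h=V+2a\big[\tfrac7{12}y+\tfrac2{15}(y^2+y^3)\big].
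$$
This increases with $a$, so it suffices to check $a=0.2$. There
$$
(P+2h)/\phi-(1-y)=y\big(\tfrac1{15}-0.33y+0.58y^2+\tfrac{29}{150}y^3\big),
$$
which is non-negative because the first three terms in the bracket have a negative discriminant. Eq. (3.8) gives $\langle V\rangle_0\ge\mathcal V$, with
$$
\mathcal V=\frac{a_0^0\,\big[1.6\,b_0^0-3.76\,a_0^0-4(a_0^0)^2-0.15M_0-0.27M_+\big]}{1+0.8\,a_0^0}. \tag{3.9}
$$

**(b)** Let $I=0$. Take
$$
w=y\chi/5,\qquad P=U+0.0256V,\qquad \phi=y/(1.26+1.2y).
$$
Again (3.6) is evident for $y>y_1$. For $y\le y_1$ we have $P+2h\ge y(0.797-1.492y+1.008y^2)$, so that
$$
(P+2h)/\phi-(1-y)\ge y(0.07-0.53y+1.2y^2)\ge0 .
$$
We apply (3.8) and use $\langle V\rangle_0\le2S_0$ from (3.4). This gives $\langle U\rangle_0\ge\mathcal U$, with
$$
\mathcal U=0.2688\,a_0^0+0.0512\,(b_0^0-S_0)-0.0384-0.012M_0-0.02M_+ . \tag{3.10}
$$

**(c)** Let $I=2$ and $-0.06\le a\le0$. Take
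$$
w=a\chi,\qquad P=(1+0.8a)W-0.3\,a\,y^2,\qquad \phi=1/(1+2.6y^2).
$$
Since $P+2h$ is affine in $a$, only the end points need checking. On $[0,y_1]$ we have $\phi\le1-1.25y^2$. The difference $P+2h-(1-y)(1-1.25y^2)$ equals $y(1-y)(4-y)/12$ at $a=0$. At $a=-0.06$ it is at least $y(0.215-0.319y)$, which is non-negative.

On $[y_1,1]$ the case $a=0$ is trivial. For $a=-0.06$, put $z=1-y$. Convexity gives $h_0\le0.1+\frac56z$, and so
$$
P+2h\ge0.006-0.136z+1.76z^2>0 .
$$
Finally, $\langle y^2\rangle_2\le M_+$ by (2.5). Eq. (3.8) then gives $\langle W\rangle_2\ge\mathcal W$, with
$$
\mathcal W=\frac{a_0^2\,\big[1.6\,b_0^2-3.65\,a_0^2-4(a_0^2)^2+0.15M_0+0.57M_+\big]}{1+0.8\,a_0^2}. \tag{3.11}
$$

Inserting the three bounds into (3.4) completes the derivation. **Every pion-pion amplitude that satisfies assumptions 1–3 and has $a_0^0\ge0.2$ obeys**
$$
b_0^0+18a_1^1-\tfrac43(2a_0^0-5a_0^2)+\tfrac13M_0-4M_++\tfrac19N_0+2N_+\ \ge\ \tfrac12\mathcal V . \tag{3.12}
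$$
**If $-0.06\le a_0^2\le0$, it obeys**
$$
b_0^2-3a_1^1+b_1^1+\tfrac13(2a_0^0-5a_0^2)-\tfrac5{18}M_0+\tfrac14M_++\tfrac29N_0\ \ge\ \tfrac13\mathcal U+\tfrac12\mathcal W . \tag{3.13}
$$
The two ranges contain the experimental intervals used in Ref. [3] and the current ones.

## 4 Discussion of the bounds on threshold parameters

The parameter $b_0^2$ is absent from (3.12), and $b_0^0$ cancels in (3.13). The inequalities are thus lower bounds on $b_0^0$ and on $b_0^2$. They are relativistic counterparts of Wigner's bound, in which the P- and D-wave parameters replace the range of the force. Since $Z$ and $a_1^1$ enter the two with opposite signs, each of these is bounded from both sides.

Positivity alone cannot give such bounds. To see this, take the amplitude (2.2) with $A^1=A^2=0$, and with $A^0=(a_0^0)^2\sqrt{\nu}$ near threshold, smoothly cut off at $\nu\sim\epsilon$. It is analytic and crossing symmetric, and its absorptive parts are non-negative. By (2.4) and (2.5), $b_0^0$ tends to $-\infty$ like $-\epsilon^{-1/2}$, while the other nine parameters stay bounded. The same construction works for $b_0^2$ if $a_0^2\ne0$.

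Table 1 shows what direct substitution gives for two published sets of central values. Set A comes from the Roy equations combined with chiral symmetry [5], as tabulated in Ref. [19]. Set B consists of the "best values" of the data analysis of Ref. [6], as tabulated in Ref. [7].

| | Set A | Set B |
|---|---|---|
| $a_0^0,\ a_0^2$ | $0.220,\ -0.0444$ | $0.220,\ -0.042$ |
| $b_0^0,\ b_0^2$ | $0.276,\ -0.0803$ | $0.278,\ -0.082$ |
| $a_1^1,\ b_1^1$ | $0.0379,\ 0.00567$ | $0.0381,\ 0.00537$ |
| $10^4a_2^0,\ 10^4a_2^2$ | $17.5,\ 1.70$ | $17.8,\ 1.85$ |
| $10^4b_2^0,\ 10^4b_2^2$ | $-3.55,\ -3.26$ | $-3.5,\ -3.3$ |
| left side of (3.12) | $-0.0345$ | $-0.0131$ |
| right side of (3.12) | $-0.0559$ | $-0.0556$ |
| left side of (3.13) | $0.0161$ | $0.0091$ |
| right side of (3.13) | $0.0105$ | $0.0105$ |

**Table 1.** Threshold parameters and the two sides of the inequalities.

Set A satisfies both inequalities with little room to spare. Varying one parameter at a time, within the ranges of validity and with the others at their central values, we find
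$$
-0.0477<a_0^2<-0.0410,\qquad 0.0367<a_1^1<0.0400,\qquad b_0^0>0.250,\qquad b_0^2>-0.086 . \tag{4.1}
$$
The first interval corresponds to $0.645<2a_0^0-5a_0^2<0.679$, around the central value $0.662$.

In the $(a_0^0,a_0^2)$ plane, the allowed region is a band whose edges have local slopes of about $0.29$ and $0.32$. It is the exact counterpart of the band $a_0^2=0.27a_0^0-0.101\pm0.011$ of Ref. [3]. At $a_0^0=0.22$ it lies inside that band and has a half-width of about $0.003$. The older width includes the experimental errors of its time, so the two numbers are not directly comparable. If the other eight parameters vary independently within the errors of set A, our half-width grows to about $0.006$.

The central values of set B violate (3.13). With its other parameters fixed, the inequalities require
$$
-0.0484<a_0^2<-0.0428, \tag{4.2}
$$
whereas the quoted result is $a_0^2=-0.042\pm0.004$. More than half of that interval is excluded, including its centre. This does not indicate a mistake in Ref. [6]: the violation is well within the errors, and the best values combine several determinations. It does show that the inequalities carry information at the present level of precision. They can be imposed on any fit or lattice determination in the stated ranges, without knowledge of the resonance or Regge regions.

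The result has limitations. The inequalities are not claimed to be optimal, since the trial functions were chosen for ease of checking and unitarity was used only for the S-waves below $\nu=16/9$. They give one exact band, whereas Ref. [3] has three approximate equations, and they need the D-wave effective ranges as additional input. The intervals (4.1) are also wider than the errors of set A, which rests on phase shifts and chiral symmetry. Better trial functions in (3.8) can narrow the band and extend it to other values of the scattering lengths.
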